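\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\AV}{\mathbf{AV}_{\R}}

\title{Polarizations and effective cycles on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a uniform quantitative form of the Tate conjecture and the Hodge standard conjecture for abelian varieties over finite fields. If $\theta$ is a polarization, then the cone of effective classes of codimension $r$ contains a ball around $\theta^r/r!$, for the norm of the Hodge standard conjecture, with an explicit radius that depends only on $r$ and the dimension. The same holds for Hodge classes on complex abelian varieties of CM-type. In particular, a Hodge class on any abelian variety over a number field is represented, modulo every good prime, by a $\Q$-cycle of degree bounded independently of the prime.
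\end{abstract}

\maketitle

\noindent 1. Abelian varieties with real coefficients\\
2. A cubic operation on cycles of codimension two\\
3. The effective cone\\
References

\section*{Introduction}

Weil's positivity theorem for an abelian variety says two things about divisors. The trace form on the N\'eron--Severi group is positive-definite, and every class that is close to the polarization for this form is effective. Here ``close'' has the same meaning for all abelian varieties of a given dimension. The Hodge standard conjecture (Grothendieck 1969) extends the first statement to cycles of any codimension. This paper extends the second.

Let $\F$ be an algebraic closure of $\F_p$. Milne showed that the Hodge conjecture for complex abelian varieties of CM-type implies both the Tate conjecture for abelian varieties over $\F$ (Milne 1999) and the Hodge standard conjecture for all abelian varieties (Milne 2002). After work on fourfolds by Ancona (2021), Markman (2025) and Broe (2026), the hypothesis has now been proved (OpenAI 2026b; see Milne 2026). Thus we know the vector space spanned by the subvarieties of an abelian variety over $\F$, and we know that it is euclidean. These theorems do not say how the subvarieties are placed in it. The new cycles are images of Picard modular surfaces that vary with the CM-field, and what is shown is that a certain component of their class is nonzero. This leaves open the possibility that the component becomes negligible compared with the degree as the abelian variety varies, so that the effective cones collapse onto the space of Lefschetz classes. We prove that this does not happen.

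Let $A$ be an abelian variety of dimension $g$ with an ample divisor class $\theta$, and let $N^r(A)$ be the space of algebraic classes of codimension $r$ with real coefficients. Normalize the integral by $\int\theta^g/g!=1$. For $x$ primitive of codimension $s$ and $0\le j\le d=g-2s$, put
\[
*\bigl(\theta^jx/j!\bigr)=(-1)^s\,\theta^{d-j}x/(d-j)!.
\]
For $x\in N^r(A)$, put
\[
\|x\|^2=\int x\cdot *x,\qquad \deg x=\int x\cdot\theta^{g-r}/(g-r)!.
\]
The Hodge standard conjecture says that $\|x\|^2>0$ for $x\neq0$. For $0<r<g$, let
\[
C(g,r)=2^{m^2-1}\binom gr^{1/2},\qquad m=\min(r,g-r).
\]

\begin{mainthm}
Let $A$ be an abelian variety over $\F$, or a complex abelian variety of CM-type. For all $x\in N^r(A)$ and all $\lambda>C(g,r)\|x\|$, the class
\[
\lambda\,\theta^r/r!+x
\]
is that of an effective cycle. If $x$ and $\lambda$ are rational, the cycle can be taken to have rational coefficients.
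\end{mainthm}

This is Theorem \ref{main}. The constant does not depend on $p$, the field of definition, the Weil numbers, the CM-field, or the degree of the polarization. It follows that the least total degree of a cycle representing $x$ is comparable to $\|x\|$, uniformly (Corollary \ref{mass}). It also follows that the reductions of a Hodge class on an arbitrary abelian variety over a number field are represented by cycles of bounded degree (Corollary \ref{reduction}). For Weil classes of codimension two over $\C$ we find the exact boundary of the cone (Corollary \ref{weil}).

The proof starts from a cycle about which nothing is known except that it exists, and improves it. Suppose that $y$ is a Weil class on a fourfold and that $\theta^2/2+y$ is effective, which is so for small algebraic $y$. Put $\nu=\|y\|^2/2$. In Section 2 we combine three copies of this cycle by means of a correspondence built from cube roots of unity, and obtain a pseudo-effective class proportional to
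\[
\frac{\theta^2}{2}+\frac{6+\nu}{5+2\nu}\,y.
\]
Since $6/5>1$, iteration drives $\nu$ to $1$, however small it was at the start. To apply this we allow homomorphisms with real coefficients, so that every abelian variety of CM-type becomes a product of curves (Section 1). In Section 3 we pass from codimension two to arbitrary codimension. Over $\F$ we use the Tate conjecture but not the Hodge standard conjecture. The latter comes out of the argument, because the iteration is impossible when $\nu<0$.

The comparison of algebraic cycles with volume-minimizing cycles on a torus goes back to Lawson (1975). Debarre, Ein, Lazarsfeld and Voisin (2011) computed pseudo-effective cones for powers of a CM elliptic curve and for the square of a very general abelian surface; in those cases every algebraic class is Lefschetz. That $\theta^r$ lies in the interior of the effective cone of any one variety is elementary (see Fulger and Lehmann 2017), and the content of the theorem is its uniformity. The reduction of relations among CM-types to relations with four terms is due to Hazama (2003), and is also used in OpenAI 2026b; Lemma \ref{pour} is a version of it with a bound on the number of steps. The correspondence of Section 2 was suggested by the products of Vandermonde determinants that occur in the theory of spin liquids (Kalmeyer and Laughlin 1987).

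The theorem bounds degrees but not denominators. For this reason it falls short of giving algebraic cycles on abelian varieties that are not of CM-type (Remark \ref{limits}).

\subsection*{Notation and conventions}
The ground field is $\C$ or $\F$. We write $H^*(A)$ for Betti cohomology with complex coefficients in the first case. In the second it is $\ell$-adic cohomology, $\ell\ne p$, with scalars extended by a fixed embedding $\Q_\ell\to\C$. Tate twists are trivialized. Every abelian variety over $\F$ is counted as being of CM-type (Tate 1966). We use the following result.

\begin{description}
\item[(0.1)] For every abelian variety $A$, the cycle map factors through numerical equivalence and induces an injection $N^r(A)\otimes_\R\C\to H^{2r}(A)$. If $A$ is of CM-type, the image is the span of the Hodge classes (over $\C$) or of the Tate classes (over $\F$).
\end{description}

\noindent Over $\C$, the first sentence is in Lieberman 1968 and the second is the main theorem of OpenAI 2026b. Over $\F$, both follow from that theorem by Milne 1999, 7.1, and Tate 1994, 2.9; see Milne 2026, 3.1.

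A class is \emph{effective} if it is a combination of classes of subvarieties with nonnegative real coefficients, and \emph{pseudo-effective} if it is a limit of effective classes. Recall that an ample class $\theta$, with Rosati involution $\dagger$, identifies $N^1(A)$ with the space of symmetric elements of $\End(A)\otimes\R$. The class $u^*\theta$ corresponds to $u^\dagger u$. The ample classes correspond to the positive-definite elements, the pseudo-effective classes to the positive-semidefinite elements, and the classes with nonzero top power to the invertible elements (Mumford 1970, \S\S16, 20, 21).

\section{Abelian varieties with real coefficients}

Let $\AV$ be the following additive category. An object is a pair $X=(A,\pi)$, with $A$ an abelian variety and $\pi$ an idempotent of $\End(A)\otimes\R$. The morphisms $(A,\pi)\to(B,\rho)$ are the elements of $\rho\,(\Hom(A,B)\otimes\R)\,\pi$. An element $u$ of $\Hom(A,B)\otimes\R$ acts on $H^1$ by linearity, and hence defines a homomorphism of algebras $u^*\colon H^*(B)\to H^*(A)$. We put
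\[
H^*(X)=\pi^*H^*(A)=\textstyle\bigwedge H^1(X),\qquad N^r(X)=N^r(A)\cap H^*(X).
\]
A class in $N^r(X)$ is called pseudo-effective if it is so on $A$.

\begin{lemma}\label{pull}
Pull-back by a morphism of $\AV$ preserves algebraic classes and pseudo-effective classes. A product of pseudo-effective classes is pseudo-effective.
\end{lemma}

\begin{proof}
Let $u\colon A\to B$ be a homomorphism, and let $Z\subset B$ be a subvariety. The inverse image of a general translate of $Z$ is empty or has the codimension of $Z$ (Kleiman 1974, Theorem 2), and so $u^*[Z]$ is effective. By homogeneity the same is true for $u\in\Hom(A,B)\otimes\Q$. As $u^*$ is a polynomial function of $u$, the first assertion follows by continuity. For the second, pull back an external product along the diagonal.
\end{proof}

Let $X=(A,\pi)$ and $X'=(A,1-\pi)$, so that $A\cong X\times X'$. If $h$ is ample on $A$, then so is $\pi^*h+(1-\pi)^*h$, because $\pi^\dagger\pi+(1-\pi)^\dagger(1-\pi)$ is positive-definite. Hence $\pi^*h$ is a nondegenerate element of $\bigwedge^2H^1(X)$, and $H^1(X)$ has even dimension $2n$. We call $n$ the \emph{dimension} of $X$. A \emph{polarization} of $X$ is a pseudo-effective class $\theta\in N^1(X)$ with $\theta^n\ne0$. We have just seen that polarizations exist. If $\theta$ and $\theta'$ are polarizations of $X$ and $X'$, then $\theta+\theta'$ is ample on $A$.

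For $X$ polarized and $Y$ arbitrary, let $\int_X\colon H^*(X\times Y)\to H^*(Y)$ be the map taking the coefficient of $\theta^n/n!$ in the K\"unneth decomposition.

\begin{lemma}\label{push}
The map $\int_X$ preserves algebraic classes and pseudo-effective classes.
\end{lemma}

\begin{proof}
Write $Y=(B,\rho)$, and let $\theta'$ be a polarization of $X'$, which has dimension $n'$ say. The intersection number $\theta^n\theta'^{n'}$ on $A$ is positive. Therefore $\int_Xz$ is a fixed positive multiple of the push-forward of $z\cdot\theta'^{n'}$ along $A\times B\to B$.
\end{proof}

\begin{lemma}\label{big}
Let $\theta$ be a polarization of $X$, and let $y\in N^r(X)$. Then $\theta^r+\varepsilon y$ is pseudo-effective for all sufficiently small $\varepsilon>0$.
\end{lemma}

\begin{proof}
Choose a rational ample class $h$ on $A$ such that $\theta+\theta'-h$ is ample. A subvariety $Z$ of codimension $r$ is a component of a complete intersection of $r$ divisors whose classes are multiples of $h$, and so $ch^r-[Z]$ is effective for large $c$. Hence $h^r+\varepsilon y$ is effective for small $\varepsilon$. Add the pseudo-effective class $(\theta+\theta')^r-h^r$, and apply $\pi^*$.
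\end{proof}

A \emph{hermitian object} is a polarized object $(X,\theta)$ together with a homomorphism of $\R$-algebras $\C\to\End(X)$ such that $z^*\theta=|z|^2\theta$ for all $z\in\C$. If $X$ has dimension $n$, then $H^1(X)$ has a basis $e_1,\dots,e_n,e_1',\dots,e_n'$ such that
\[
z^*e_a=ze_a,\qquad z^*e_a'=\bar ze_a',\qquad \theta=\theta_1+\dots+\theta_n,\quad\text{where }\theta_a=e_ae_a'.
\]
Note that $\theta^j/j!$ is the $j$th elementary symmetric function of the $\theta_a$. A product of hermitian objects is hermitian.

Suppose that $n=2s$ with $s\ge1$, and put $w=e_1\cdots e_n$ and $w'=e_1'\cdots e_n'$. Then
\[
\theta w=\theta w'=0,\qquad \int_Xww'=(-1)^s.
\]
We say that $X$ is \emph{of Weil type} if $w\in N^s(X)\otimes\C$. Assume this. The lines $\C w$ and $\C w'$ are the eigenspaces of the unit circle in $H^{2s}(X)$ for the characters $z^{n}$ and $z^{-n}$. The circle acts on the real vector space $N^s(X)$, and therefore
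\[
W(X)=N^s(X)\cap(\C w\oplus\C w')
\]
is a real plane with complexification $\C w\oplus\C w'$. For $y=uw+u'w'\in W(X)$, put
\[
\nu(y)=uu'=\tfrac12(-1)^s\int_Xy^2.
\]
This is a nondegenerate real quadratic form on $W(X)$, invariant under the circle. Hence it is definite, and its nonempty level sets are the orbits of the circle. We do not assume that its sign is known.

\begin{definition}\label{radius}
Let $c>0$. A hermitian object $X$ of Weil type and dimension $2s$ \emph{admits the radius} $c$ if there exists a $y\in W(X)$ such that $\nu(y)=c^2$ and $\theta^s/s!+y$ is pseudo-effective.
\end{definition}

In this case $\nu$ is positive-definite. By rotation and convexity, $\theta^s/s!+y$ is then pseudo-effective for every $y\in W(X)$ with $\nu(y)\le c^2$.

\begin{proposition}\label{two}
A hermitian object of Weil type and dimension $2$ admits the radius $1$.
\end{proposition}

\begin{proof}
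Let $0\ne y\in W(X)$, and consider the classes $\theta+\theta'+ty$ on $A$, for $t\in\R$. They are ample for $t$ near $0$, and they remain ample as long as their top power is nonzero. This is the case as long as $\int_X(\theta+ty)^2=2(1-t^2\nu(y))$ is nonzero. The ample cone contains no line, and so $\nu(y)>0$. When $t^2\nu(y)=1$, the class is a limit of ample classes. Now apply $\pi^*$.
\end{proof}

\section{A cubic operation on cycles of codimension two}

In this section, $X$ is a hermitian object of Weil type and dimension $4$.

\begin{proposition}\label{cubic}
Let $y\in W(X)$, and let $\nu=\nu(y)$. If $\theta^2/2+y$ is pseudo-effective, then so also is
\[
(5+2\nu)\,\theta^2/2+(6+\nu)\,y.
\]
\end{proposition}

\begin{proof}
Number the factors of $X^4$ by $0,1,2,3$. Let $\omega=e^{2\pi i/3}$, and define morphisms $\alpha,\beta\colon X^4\to X$ by
\[
\alpha=\omega x_1+\omega^2x_2+x_3,\qquad \beta=\sqrt3\,x_0+x_1+x_2+x_3,
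\]
where the $x_j$ are the projections. Let $Z=\theta^2/2+y$, and let $\Psi=\alpha^*(\theta^4/4!)\cdot\beta^*(\theta^4/4!)$. By Lemmas \ref{pull} and \ref{push}, the class
\[
Z'=\int_{X^3}\Psi\cdot x_1^*Z\cdot x_2^*Z\cdot x_3^*Z
\]
is pseudo-effective on the factor numbered $0$. We shall show that it is $3^5$ times the class in the statement.

Write $\alpha=\sum\alpha_jx_j$ and $\beta=\sum\beta_jx_j$, and put $p_{ij}=\alpha_i\beta_j-\alpha_j\beta_i$. For distinct $i,j\in\{1,2,3\}$,
\[
p_{0j}^2=3\omega^{2j},\qquad p_{ij}^2=(\omega^i-\omega^j)^2=-3\omega^{i+j}.
\]
It follows that, for all distinct $i,j\in\{0,1,2,3\}$,
\begin{equation}\label{minors}
|p_{ij}|^2=3,\qquad \prod_{m\ne i}p_{mi}^2=27. \tag{2.1.1}
\end{equation}

Put $e_{a,j}=x_j^*e_a$, and define $e'_{a,j}$, $\theta_{a,j}$, $w_j$, $w_j'$ similarly. Since $\theta^4/4!=\theta_1\theta_2\theta_3\theta_4$, we have $\Psi=\Psi_1\Psi_2\Psi_3\Psi_4$, where
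\[
\Psi_a=\alpha^*\theta_a\cdot\beta^*\theta_a
=-\sum_{i<j}\ \sum_{k<l}p_{ij}\bar p_{kl}\,e_{a,i}e_{a,j}e'_{a,k}e'_{a,l}.
\]
A term of $\Psi$ is therefore given by choosing, for each $a$, two pairs $I_a=\{i,j\}$ and $J_a=\{k,l\}$. Write $y=uw+u'w'$. The monomials of $Z$ are the $\theta_a\theta_b$, $w$ and $w'$. Hence a term contributes to $Z'$ only if each index $j\in\{1,2,3\}$ is of one of the following kinds:
\begin{itemize}
\item[(o)] $j$ lies in $I_a\cap J_a$ for two values of $a$, and in neither $I_a$ nor $J_a$ for the other two;
\item[($+$)] $j\in I_a\smallsetminus J_a$ for all $a$;
\item[($-$)] $j\in J_a\smallsetminus I_a$ for all $a$.
\end{itemize}
Integration against $Z$ over the $j$th factor then gives $1$, $u'$, or $u$ respectively. Because $|I_a|=|J_a|=2$ for every $a$, the index $0$ is also of one of these kinds, and there are as many indices of kind ($+$) as of kind ($-$). This leaves three cases.

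(a) \emph{All four indices are of kind} (o). Then $I_a=J_a$ for all $a$, and the $a$th factor is $3\,\theta_{a,i}\theta_{a,j}$ with $I_a=\{i,j\}$. The $I_a$ are the labelled edges of a graph on $\{0,1,2,3\}$ in which every vertex has degree $2$. Fix the labels of the two edges at $0$. If these edges are parallel ($3$ choices), then the graph is determined. If they are not ($6$ choices), there are $2$ ways of completing it. This gives $15$ graphs, and so these terms contribute $3^4\cdot15\cdot\theta^2/2$ to $Z'$.

(b) \emph{One index $i$ is of kind $(+)$ and one index $j$ is of kind $(-)$.} Let $k,l$ be the other two. Then $I_a=\{m,i\}$ and $J_a=\{m,j\}$, where $m=k$ for two values of $a$ and $m=l$ for the other two. The $a$th factor is $p_{mi}\bar p_{mj}\,\theta_{a,m}e_{a,i}e'_{a,j}$. We have $\prod_a(e_{a,i}e'_{a,j})=w_iw_j'$, and by (\ref{minors}) the coefficient is
\[
(p_{ki}p_{li})^2\,\overline{(p_{kj}p_{lj})^2}=27^2/|p_{ij}|^4=3^4.
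\]
Each of the $6$ ordered pairs $(i,j)$ with $i,j\ne0$ contributes $3^4\,uu'\,\theta^2/2$. Each of the $3$ pairs with $i=0$ contributes $3^4\cdot6\,uw$, and each of the $3$ pairs with $j=0$ contributes $3^4\cdot6\,u'w'$. The total is $3^4(6\nu\,\theta^2/2+18y)$.

(c) \emph{Two indices $i,j$ are of kind $(+)$ and two indices $k,l$ are of kind $(-)$.} The term is $(p_{ij}\bar p_{kl})^4\,w_iw_jw'_kw'_l$. On multiplying the products in (\ref{minors}) for $i$ and $j$, and dividing by those for $k$ and $l$, we find that $p_{ij}^4=p_{kl}^4$. The coefficient is therefore $3^4$. There are $3$ terms with $0\in\{i,j\}$, each contributing $3^4u'u^2w$, and $3$ terms with $0\in\{k,l\}$, each contributing $3^4uu'^2w'$. The total is $3^4\cdot3\nu y$.

Altogether, $Z'=3^4\bigl((15+6\nu)\,\theta^2/2+(18+3\nu)\,y\bigr)$.
\end{proof}

\begin{theorem}\label{four}
A hermitian object of Weil type and dimension $4$ admits the radius $1$.
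\end{theorem}

\begin{proof}
Let $D$ be the set of $y\in W(X)$ such that $\theta^2/2+y$ is pseudo-effective. It is closed, and it contains arbitrarily small nonzero elements by Lemma \ref{big}.

Let $y\in D$ and $\nu=\nu(y)$. On intersecting the class in Proposition \ref{cubic} with $\theta^2$, we see that $5+2\nu\ge0$. If equality held, then $y$ would be pseudo-effective with $\int_Xy^2=2\nu<0$, which is impossible. Thus
\[
\nu>-\tfrac52,\qquad\text{and}\qquad T(y)=\frac{6+\nu}{5+2\nu}\,y\ \text{ lies in }D.
\]
If the form $\nu$ were negative-definite, the factor would always be at least $6/5$. Then $\nu(T^ny)$ would tend to $-\infty$ for $0\ne y\in D$, contradicting the bound just obtained. Therefore $\nu$ is positive-definite.

In terms of $t=\nu(y)^{1/2}$, the map $T$ is $t\mapsto t'=t(6+t^2)/(5+2t^2)$, and
\[
t'-t=\frac{t(1-t^2)}{5+2t^2},\qquad 1-t'=\frac{(1-t)(t^2-t+5)}{5+2t^2}.
\]
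Hence the iterates of any $t\in(0,1)$ increase to $1$. As $D$ is closed, it contains an element with $\nu=1$.
\end{proof}

\begin{proposition}\label{sharp}
Suppose that the ground field is $\C$. If $y\in W(X)$ and $\theta^2/2+y$ is pseudo-effective, then $\nu(y)\le1$.
\end{proposition}

\begin{proof}
The action of $\C$ commutes with the Hodge decomposition, $\theta$ is a positive $(1,1)$-form on $X$, and $w$ has type $(2,2)$. We may therefore choose the basis so that $e_1,e_2$ have type $(1,0)$ and $e_a'=i\bar e_a$ for $a=1,2$, while $e_3,e_4$ have type $(0,1)$ and $e_a'=-i\bar e_a$ for $a=3,4$. Let $\sigma=e_1e_2$ and $\tau=\bar e_3\bar e_4$. These are holomorphic forms, and
\[
\theta_1\theta_2=\sigma\bar\sigma,\qquad\theta_3\theta_4=\tau\bar\tau,\qquad y=u\,\sigma\bar\tau+\bar u\,\tau\bar\sigma,\qquad\nu(y)=|u|^2.
\]
Write $X=(A,\pi)$, with $A$ of dimension $g$. Let $\eta$ be the product of $\tau-u\sigma$ with a holomorphic volume form of $X'$. The form $i^{(g-2)^2}\eta\bar\eta$ has nonnegative integral over every subvariety of $A$ of codimension $2$. Hence
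\[
0\le\int_X(\theta^2/2+y)(\tau-u\sigma)\overline{(\tau-u\sigma)}=1-|u|^2.\qedhere
\]
\end{proof}

\begin{corollary}\label{weil}
Let $A$ be a complex abelian variety with an action of a CM-field $E$ such that $\dim_EH^1(A,\Q)=4$, and let $\theta$ be an ample class whose Rosati involution induces complex conjugation on $E$. Assume that the classes in $W=\bigwedge_E^4H^1(A,\Q)$ are algebraic. Let $y\in W\otimes\R$, with components $y_v$ at the infinite places $v$ of $E$. Then $\theta^2/2+y$ is pseudo-effective if and only if $\|y_v\|^2\le2$ for all $v$.
\end{corollary}

\begin{proof}
The idempotents of $E\otimes\R$ decompose $A$ into hermitian objects $(X_v,\theta_v)$ of Weil type and dimension $4$, with $\theta=\sum\theta_v$ and $y_v\in W(X_v)$. The class $y_v$ is primitive, and $\|y_v\|^2=2\nu(y_v)$. As $\theta^2-\sum\theta_v^2$ is pseudo-effective, the condition is sufficient by Theorem \ref{four}. To see that it is necessary, pull back to $X_v$ and apply Proposition \ref{sharp}.
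\end{proof}

When $W$ consists of Hodge classes, the assumption holds if $A$ is of CM-type, by (0.1), or if $E$ is imaginary quadratic (Markman 2025).

\section{The effective cone}

Throughout this section, $(A,\theta)$ is a polarized abelian variety of CM-type and dimension $g$, unless otherwise stated. We first recall how (0.1) describes the algebraic classes.

Fix a CM-field $K\subset\C$, finite and Galois over $\Q$, and let $\iota$ be complex conjugation. Over $\C$, we consider the abelian varieties of CM-type whose reflex field lies in $K$, and we let $\Sigma=\Gal(K/\Q)$. Over $\F$, we consider those having a model over a finite field whose Frobenius eigenvalues lie in $K$, and we let $\Sigma$ be the set of primes of $K$ above $p$. We take $K$ large enough that $A$ is among these varieties.

By a \emph{type} we mean a function $f$ on $\Sigma$ such that $f(\iota v)=1-f(v)$, with values in $\{0,1\}$ over $\C$, and in $[0,1]\cap\Q$ over $\F$. For each abelian variety $B$ under consideration, $H^1(B)$ is graded by types, functorially in $B$. Over $\C$, an element $e\in H^1(B,K)$ has type $f$ if $\sigma e$ has Hodge type $(f(\sigma),1-f(\sigma))$ for all $\sigma\in\Sigma$. Over $\F$, an eigenvector of the Frobenius map of a model over $\F_q$, with eigenvalue $\varpi\in K$, has type $v\mapsto\ord_v(\varpi)/\ord_v(q)$.

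\begin{lemma}\label{types}
\textup{(a)} The space $N^r(B)\otimes\C$ is spanned by the products of $2r$ homogeneous elements of $H^1(B)$ whose types add up to the constant function $r$.

\textup{(b)} Every type occurs in $H^1(B)$ for some $B$.
\end{lemma}

\begin{proof}
(a) Over $\C$, a class with coefficients in $K$ is a combination of Hodge classes if and only if all its conjugates have Hodge type $(r,r)$. Over $\F$, the quotient of a product of $2r$ eigenvalues by $q^r$ has absolute value $1$ at all places of $K$ not above $p$. It is therefore a root of unity if and only if the types add up to $r$. Now apply (0.1).

(b) Over $\C$, take an abelian variety of CM-type $(K,f^{-1}(1))$. Over $\F$, choose $n\geq1$ such that $\prod_vv^{\,nf(v)\ord_v(p)}$ is a principal ideal $(\gamma)$. Then $p^n\gamma/\bar\gamma$ is a Weil $p^{2n}$-integer of type $f$, and so it is a Frobenius eigenvalue of an abelian variety (Honda 1968).
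\end{proof}

By a \emph{curve} we mean a hermitian object $L$ of dimension $1$ that is a direct factor of one of our abelian varieties. Let $e,e'$ be its basis. The lines $\C e$ and $\C e'$ are cut out by endomorphisms, and so they are homogeneous. We call the type $f$ of $e$ the \emph{type of $L$}. Since $ee'$ is algebraic, $e'$ has type $1-f$. The \emph{conjugate curve} $\bar L$ is the same polarized object with the conjugate action of $\C$. It has basis $e',-e$ and type $1-f$. By Lemma \ref{types}(a), a product of $2s$ curves is of Weil type if and only if their types add up to $s$.

\begin{lemma}\label{curves}
In $\AV$, the polarized object $(A,\theta)$ is a product of curves $(L_1,\theta_1),\dots,(L_g,\theta_g)$. Every type is the type of a curve.
\end{lemma}

\begin{proof}
Let $B$ be a simple isogeny factor of $A$. Either $\End(B)\otimes\Q$ has a CM-field as its centre and has maximal subfields of degree $2\dim B$ over $\Q$, or $B$ is a supersingular elliptic curve (Tate 1966; Mumford 1970, \S\S21, 22). Hence $\End(A)\otimes\R$ is a product of matrix algebras over $\C$ and over the quaternions, whose sizes add up to $g$. Because the Rosati involution is positive, we may take it to be conjugate transposition. The diagonal matrices with complex entries then form a subalgebra $\C^g$ on which $\dagger$ is complex conjugation. Its minimal idempotents $\pi_a$ define $g$ nonzero objects $L_a$, which must all have dimension $1$. The classes $\theta_a=\pi_a^*\theta$ make them hermitian, and $\theta=\sum\theta_a$ because $\sum\pi_a^\dagger\pi_a=1$. For the second assertion, apply the first to the variety in Lemma \ref{types}(b), and replace a curve by its conjugate if necessary.
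\end{proof}

\begin{lemma}\label{product}
Let $X_1$ and $X_2$ be hermitian objects of Weil type admitting the radii $c_1$ and $c_2$. Then $X_1\times X_2$ admits the radius $c_1c_2$.
\end{lemma}

\begin{proof}
Let $X_j$ have dimension $2s_j$ and polarization $h_j$. There are numbers $u_j,u_j'$ with $u_ju_j'=c_j^2$ such that
\[
Z_j(z)=h_j^{s_j}/s_j!+zu_jw_j+\bar zu_j'w_j'
\]
is pseudo-effective whenever $|z|=1$. The average of $Z_1(z)Z_2(\bar z)$ over $z\in\{\pm1,\pm i\}$ is
\[
\frac{h_1^{s_1}h_2^{s_2}}{s_1!\,s_2!}+u_1u_2\,w_1w_2+u_1'u_2'\,w_1'w_2'.
\]
Add to this the remaining terms in the expansion of $(h_1+h_2)^{s_1+s_2}/(s_1+s_2)!$.
\end{proof}

\begin{lemma}\label{swap}
Let $L_1,L_2,M_1,M_2$ be curves such that the types of $L_1,L_2$ have the same sum as the types of $M_1,M_2$. Let $Y$ be a product of $2s-2$ curves, $s\ge2$. If $M_1\times M_2\times Y$ is of Weil type and admits the radius $c$, then $L_1\times L_2\times Y$ admits the radius $c/2$.
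\end{lemma}

\begin{proof}
Put $L=L_1\times L_2$ and $M=M_1\times M_2$. We attach subscripts to the polarizations and to the classes $w,w'$ of $L$, $M$ and $Y$. The object $L\times\bar M_1\times\bar M_2$ is of Weil type. By Theorem \ref{four}, there is a pseudo-effective class
\[
\Gamma=(\theta_L+\theta_M)^2/2+\kappa\,w_Lw_M'+\kappa'\,w_L'w_M,\qquad\kappa\kappa'=1.
\]
By assumption, there is a pseudo-effective class
\[
Z=(\theta_M+\theta_Y)^s/s!+u\,w_Mw_Y+u'\,w_M'w_Y',\qquad uu'=c^2.
\]
Since $\int_M\theta_M^2=2$, $\int_Mw_Mw_M'=-1$, and $\theta_Mw_M=\theta_Mw_M'=0$, we have
\[
\int_M\Gamma Z=\frac{\theta_L^2}{2}\frac{\theta_Y^{s-2}}{(s-2)!}+2\,\theta_L\frac{\theta_Y^{s-1}}{(s-1)!}+\frac{\theta_Y^s}{s!}+y,
\]
where $y=-\kappa u\,w_Lw_Y-\kappa'u'\,w_L'w_Y'$. Thus $y\in W(L\times Y)$ and $\nu(y)=c^2$. On adding the first and third terms once more, we find that $2(\theta_L+\theta_Y)^s/s!+y$ is pseudo-effective.
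\end{proof}

By an \emph{exchange} in a list of types we mean the replacement of two of them by two types with the same sum.

\begin{lemma}\label{pour}
Let $f_1,\dots,f_{2s}$ be types with sum $s$. After $2s-2$ exchanges, one can arrange that $f_1+f_2=1$.
\end{lemma}

\begin{proof}
For $j=3,\dots,2s$ in turn, do the following at each $v\in\Sigma$. Put $t=f_2(v)+f_j(v)$. Replace $f_2(v)$ with the point $b$ of the interval $[t-1,t]$ nearest to $1-f_1(v)$, and replace $f_j(v)$ with $t-b$. The interval contains $f_2(v)$, and so $b$ lies between $f_2(v)$ and $1-f_1(v)$. Therefore both new values lie in $[0,1]$. They are integers, or rational numbers, if the old values are. The rule commutes with $f\mapsto1-f$, and so the new functions are types.

Suppose that $f_1(v)+f_2(v)<1$ at the end. Then $b=t$ at every step, so that $f_j(v)=0$ for all $j\ge3$, and the sum of all the values at $v$ is less than $1$. Suppose that $f_1(v)+f_2(v)>1$. Then $b=t-1$ at every step, so that $f_j(v)=1$ for all $j\ge3$, and the sum exceeds $2s-1$. Both are impossible, because the sum is $s$.
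\end{proof}

\begin{proposition}\label{all}
A product of $2s$ curves that is of Weil type admits the radius $2^{-s(s-1)}$.
\end{proposition}

\begin{proof}
For $s=1$, this is Proposition \ref{two}. Let $s\ge2$. Perform the exchanges of Lemma \ref{pour} on the types of the curves, choosing a curve for each new type (Lemma \ref{curves}). The last product so obtained is the product of two objects of Weil type, of dimensions $2$ and $2s-2$. By induction and Lemma \ref{product}, it admits the radius $2^{-(s-1)(s-2)}$. Now undo the $2s-2$ exchanges by means of Lemma \ref{swap}.
\end{proof}

\begin{theorem}\label{main}
Let $(A,\theta)$ be a polarized abelian variety of dimension $g$, either over $\F$ or of CM-type over $\C$, and let $0<r<g$. The form $\|x\|^2$ is positive-definite on $N^r(A)$, and
\[
C(g,r)\,\|x\|\,\theta^r/r!+x
\]
is pseudo-effective for every $x\in N^r(A)$. If $\lambda>C(g,r)\|x\|$, then $\lambda\theta^r/r!+x$ is effective. If moreover $\lambda$ and $x$ are rational, it is the class of an effective cycle with rational coefficients.
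\end{theorem}

\begin{proof}
Write $A=L_1\times\dots\times L_g$ as in Lemma \ref{curves}, and put $\theta_S=\prod_{a\in S}\theta_a$ for $S\subset\{1,\dots,g\}$. Let $T$ be a subset with $2s>0$ elements, and let $\epsilon$ be a choice of $L_a$ or $\bar L_a$ for each $a\in T$. Let $X_{T,\epsilon}$ be the product of the chosen curves, with its polarization $h_T=\sum_{a\in T}\theta_a$. Let $W_{T,\epsilon}\subset N^s(A)$ be the plane $W(X_{T,\epsilon})$ if $X_{T,\epsilon}$ is of Weil type, and zero otherwise. It is unchanged when all the choices are reversed, and we take $\epsilon$ modulo this reversal. By Lemma \ref{types}(a),
\begin{equation}\label{decomp}
N^r(A)=\bigoplus_{|S|=r}\R\,\theta_S\ \oplus\bigoplus_{S,T,\epsilon}\theta_S\,W_{T,\epsilon},\tag{3.7.1}
\end{equation}
where, in the second sum, $S\cap T=\emptyset$, $|T|=2s>0$, and $|S|=r-s$.

We next compute the form. The Lefschetz representation of $\mathrm{SL}_2$ on $H^*(A)$ is the tensor product of those on the $H^*(L_a)$. Let $\mathbf w\in\mathrm{SL}_2$ be the element that acts on each $H^*(L_a)$ by $1\mapsto\theta_a$, $\theta_a\mapsto-1$, and as the identity on $H^1(L_a)$. For $x$ primitive of degree $g-d$, it sends $\theta^jx/j!$ to $(-1)^j\theta^{d-j}x/(d-j)!$. Hence $*=(-1)^r\mathbf w$ on $H^{2r}(A)$. It follows that $*\theta_S=\theta_{S'}$ with $S'$ the complement of $S$, and that
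\begin{equation}\label{star}
*(\theta_Sy)=(-1)^s\theta_{S'}y,\qquad y\in W_{T,\epsilon},\tag{3.7.2}
\end{equation}
with $S'$ the complement of $S\cup T$. Thus (\ref{decomp}) is an orthogonal decomposition, $\|\theta_S\|^2=1$, and $\|\theta_Sy\|^2=2\nu(y)$. By Proposition \ref{all}, the form is positive-definite.

Write $x=\sum_\mu x_\mu$ according to (\ref{decomp}). Here $\mu=(S,T,\epsilon)$, and we allow $T=\emptyset$, $s=0$ for the summands in the first sum. Put $b_0=1$ and $b_s=2^{s(s-1)}/\sqrt2$ for $s\ge1$. By Proposition \ref{all}, each class
\[
b_s\|x_\mu\|\,\theta_S\,h_T^s/s!+x_\mu
\]
is pseudo-effective. Their sum has the form $\sum_{|I|=r}\lambda_I\theta_I+x$.

Fix $I$. The monomial $\theta_I$ occurs in $\theta_Sh_T^s/s!$ if and only if $|I\cap T|=s$ and $S=I\smallsetminus T$, and it then occurs with coefficient $1$. For $s=0$ there is one such $\mu$. For $s\ge1$ there are at most $\binom rs\binom{g-r}s2^{2s-1}$, and there are none unless $s\le m=\min(r,g-r)$. Since $b_s^2\,2^{2s-1}=2^{2s^2-2}$, the Cauchy--Schwarz inequality gives
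\[
\lambda_I^2\le\|x\|^2\cdot2^{2m^2-2}\sum_{s=0}^m\binom rs\binom{g-r}s=C(g,r)^2\|x\|^2.
\]
As $\theta^r/r!=\sum_I\theta_I$, and each $\theta_I$ is pseudo-effective, $C(g,r)\|x\|\theta^r/r!+x$ is pseudo-effective.

If $\lambda>C(g,r)\|x\|$, the same inequality holds for all classes near $x$. Hence $\lambda\theta^r/r!+x$ lies in the interior of the closure of the effective cone, and therefore, by convexity, in the cone itself. Finally, a rational vector that is a nonnegative real combination of finitely many rational vectors is also a nonnegative rational combination of them.
\end{proof}

For $x\in N^r(A)$, let $M(x)$ be the infimum of $\deg Z_++\deg Z_-$ over all expressions $x=Z_+-Z_-$ with $Z_+$ and $Z_-$ effective. Recall that a class is \emph{nef} if its intersection number with every subvariety of complementary codimension is nonnegative.

\begin{corollary}\label{mass}
Let $(A,\theta)$ be as in Theorem \ref{main}, and let $C=C(g,r)$.
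\begin{itemize}
\item[(a)] Every nef class $z\in N^r(A)$ satisfies $\|z\|\le C\deg z$.
\item[(b)] For all $x\in N^r(A)$, we have $C^{-1}\|x\|\le M(x)\le C\binom gr\|x\|$.
\item[(c)] Every rational class $x\in N^r(A)$ is the difference of two effective cycles with rational coefficients whose degrees add up to at most $2^{m^2}\binom gr^{3/2}\|x\|$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) By (\ref{star}), $*z$ lies in $N^{g-r}(A)$ and has the same norm as $z$. Since $C(g,g-r)=C$, the class $C\|z\|\theta^{g-r}/(g-r)!-*z$ is pseudo-effective. On intersecting it with $z$, we obtain $C\|z\|\deg z\ge\|z\|^2$.

(b, c) Effective classes are nef (Lemma \ref{pull}), and so the lower bound follows from (a). For $\lambda>C\|x\|$, the classes $Z_\pm=\frac12(\lambda\theta^r/r!\pm x)$ are effective, and their degrees add up to $\lambda\binom gr$. This gives the upper bound. For (c), we may assume that $x\ne0$, and take $\lambda$ rational and at most $2C\|x\|$.
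\end{proof}

\begin{corollary}\label{reduction}
Let $(A,\theta)$ be a polarized abelian variety of dimension $g$ over $\Q^{\mathrm{al}}\subset\C$, not necessarily of CM-type, and let $x$ be a Hodge class of codimension $r$ on $A$, with $0<r<g$. At every prime of good reduction, the specialization of $x$ is the difference of two effective cycles with rational coefficients whose degrees add up to at most $2^{m^2}\binom gr^{3/2}\|x\|$.
\end{corollary}

\begin{proof}
The specialization of a Hodge class on an abelian variety with good reduction is the class of an algebraic cycle with rational coefficients (OpenAI 2026a). Specialization is an isomorphism of $\ell$-adic cohomology algebras preserving $\theta$, and so it preserves $\int x\cdot*x$. Now apply Corollary \ref{mass}(c).
\end{proof}

\begin{remark}
Over $\F$, the statement (0.1) is a consequence of the Tate conjecture, in its strong form, for abelian varieties over finite fields. The proof of Theorem \ref{main} therefore deduces the Hodge standard conjecture for abelian varieties over $\F$ directly from the Tate conjecture, without the Hodge--Riemann relations and without lifting cycles to characteristic zero. In Milne 2002, positivity was the one expected property of abelian motives over $\F$ for which the Tate conjecture did not suffice.
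\end{remark}

\begin{remark}\label{limits}
The bound in Corollary \ref{reduction} is of the kind that the Hodge conjecture for $A$ predicts. If the cycles could also be chosen with bounded denominators, for infinitely many residue characteristics, then they would lie in a family of finite type, and some would lift to characteristic zero. The method given here does not provide this: each application of Proposition \ref{cubic} enlarges the denominators, as does the approximation of real homomorphisms by rational ones. We also make no claim that $C(g,r)$ is optimal. The only radius shown here to be best possible is that of Theorem \ref{four}, over $\C$.
\end{remark}

\section*{References}

\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

\textsc{G. Ancona} (2021), Standard conjectures for abelian fourfolds, \emph{Invent. Math.} \textbf{223}, 149--212.

\textsc{M. Broe} (2026), The Tate conjecture for abelian fourfolds over finite fields, arXiv:2608.28651.

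\textsc{O. Debarre, L. Ein, R. Lazarsfeld} and \textsc{C. Voisin} (2011), Pseudoeffective and nef classes on abelian varieties, \emph{Compositio Math.} \textbf{147}, 1793--1818.

\textsc{M. Fulger} and \textsc{B. Lehmann} (2017), Positive cones of dual cycle classes, \emph{Algebr. Geom.} \textbf{4}, 1--28.

\textsc{A. Grothendieck} (1969), Standard conjectures on algebraic cycles, in \emph{Algebraic Geometry} (Bombay, 1968), 193--199, Oxford Univ. Press, London.

\textsc{F. Hazama} (2003), On the general Hodge conjecture for abelian varieties of CM-type, \emph{Publ. Res. Inst. Math. Sci.} \textbf{39}, 625--655.

\textsc{T. Honda} (1968), Isogeny classes of abelian varieties over finite fields, \emph{J. Math. Soc. Japan} \textbf{20}, 83--95.

\textsc{V. Kalmeyer} and \textsc{R. B. Laughlin} (1987), Equivalence of the resonating-valence-bond and fractional quantum Hall states, \emph{Phys. Rev. Lett.} \textbf{59}, 2095--2098.

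\textsc{S. L. Kleiman} (1974), The transversality of a general translate, \emph{Compositio Math.} \textbf{28}, 287--297.

\textsc{H. B. Lawson} (1975), The stable homology of a flat torus, \emph{Math. Scand.} \textbf{36}, 49--73.

\textsc{D. I. Lieberman} (1968), Numerical and homological equivalence of algebraic cycles on Hodge manifolds, \emph{Amer. J. Math.} \textbf{90}, 366--374.

\textsc{E. Markman} (2025), Cycles on abelian $2n$-folds of Weil type from secant sheaves on abelian $n$-folds, arXiv:2502.03415.

\textsc{J. S. Milne} (1999), Lefschetz motives and the Tate conjecture, \emph{Compositio Math.} \textbf{117}, 45--76.

\textsc{J. S. Milne} (2002), Polarizations and Grothendieck's standard conjectures, \emph{Ann. of Math.} \textbf{155}, 599--610.

\textsc{J. S. Milne} (2026), On the Hodge, Tate, and standard conjectures for abelian varieties, arXiv:2612.32557.

\textsc{D. Mumford} (1970), \emph{Abelian Varieties}, Oxford Univ. Press, London.

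\textsc{OpenAI} (2026a), Milne's rationality conjecture for abelian varieties, preprint, \texttt{github.com/openai/math}.

\textsc{OpenAI} (2026b), The rational Hodge conjecture for CM abelian varieties, preprint, \texttt{github.com/openai/math}.

\textsc{J. T. Tate} (1966), Endomorphisms of abelian varieties over finite fields, \emph{Invent. Math.} \textbf{2}, 134--144.

\textsc{J. T. Tate} (1994), Conjectures on algebraic cycles in $l$-adic cohomology, in \emph{Motives} (Seattle, 1991), 71--83, Proc. Sympos. Pure Math. \textbf{55}, Part 1, Amer. Math. Soc., Providence, RI.

\endgroup

\end{document}
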